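\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper, textwidth=14cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\Zs}{Z^{\ast}}
\newcommand{\Ch}{\Omega_{\ast,\epsilon}^M}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Te}{\mathcal{T}_{\epsilon}}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Singular limit for reactive transport through thin channels with
critical diffusivity: a short proof by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semilinear diffusion equation in two bulk regions joined by
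periodically arranged channels whose size and diffusivity are of order $\e$,
with a nonlinear flux through the channel walls. Gahn and Neuss-Radu showed
that for $\e\to0$ the channels are replaced by an interface carrying a cell
problem at each of its points. We give a short proof of their theorem. After
unfolding, the microscopic and the macroscopic model are restrictions of one
equation to different subspaces of one Hilbert space. The orthogonal
projections onto these subspaces converge, and a single Gronwall estimate
gives the convergence of the solutions. No strong compactness theorem and no
additional regularity is needed. The convergence obtained is strong in $L^2$,
also for the gradients and on the channel walls.
\end{abstract}

\section{Introduction}

In this paper we study diffusion and reaction in two bulk domains which
communicate only through an array of small channels. The length, width and
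spacing of the channels are of order $\e$, and so is the diffusivity inside
them. Nonlinear reactions act in the bulk, in the channels and on their walls.
Such models describe the exchange of substances across porous membranes and
cell layers, where resolving every pore numerically is too costly.

The limit $\e\to0$ was identified by Gahn and Neuss-Radu
\cite[Proposition~3, Theorems~2 and~3]{GNR}. The channels collapse to an
interface $\Sigma$, and the two bulk equations are coupled through a
reaction--diffusion problem on the reference channel at each point of
$\Sigma$. The difficulty lies in the nonlinear terms. They require strong
convergence, but the energy gives no control of the variation of the solution
from one channel to the next. In \cite{GNR} this is overcome by estimating
discrete shifts of the solution, constructing and bounding the time derivative
of its unfolding, and proving a two-scale compactness theorem of
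Kolmogorov--Simon type. The bulk domains need a separate compactness argument,
and the test functions need a density theorem, proved by means of normal
traces.

We avoid these steps by the following observation. Extend a function and its
gradient by zero from the bulk domains, and unfold it in the channels. This
maps the microscopic energy space isometrically into a Hilbert space $X$ which
does not depend on $\e$. The microscopic model becomes \emph{exactly} the
Galerkin equation, on this subspace, of an operator which does not depend on
$\e$ either. The macroscopic model is the Galerkin equation of the same
operator on another subspace. What remains is a linear and stationary question,
namely whether the orthogonal projections onto the subspaces converge.

The ingredients have a long history. Unfolding goes back to \cite{ADH,CDG}, and
its thin-layer version to \cite{NJ}. Two-scale convergence in channels is taken
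from \cite{BGN}. Arguments based on shifts were developed in \cite{NJ,GNK} and
are also used in the later papers \cite{GNP,GNR24}. For periodic bulk media with
slow diffusion other methods are known. Hornung, J\"ager and Mikeli\'c
\cite{HJM} use monotonicity. Mielke, Reichelt and Thomas \cite{MRT} compare the
unfolded solution directly with the limit by a Gronwall estimate. Their work is
the closest to ours in method, and our projection plays the role of their
gradient folding operator. The convergence of subspaces which we verify is that
of Mosco \cite{Mosco}. Extending a function and its gradient separately by zero
is customary for Neumann problems on varying domains, see \cite{DEP} and, for
linear parabolic equations, \cite{SaN}. Our last step is the classical argument
that stability and consistency imply convergence. The contribution of this paper
is to reduce the coupled bulk--channel problem to these elements. No result
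from the papers just mentioned is used in the proofs.

Section~\ref{SecMicro} contains the microscopic model and the stability
estimate. Section~\ref{SecUnf} collects what we need about unfolding. The
macroscopic model is derived in Section~\ref{SecMacro}.

\subsection{Highlights and original contributions}

Under the assumptions of \cite{GNR} we obtain:
\begin{enumerate}[label=-]
\item A formulation of both models in terms of one $\e$-independent operator,
see Lemma~\ref{LemOperator};
\item Convergence of the projections onto the solution spaces, by an explicit
construction and the Poincar\'e inequality on a cube, see
Proposition~\ref{PropProj};
\item The macroscopic model with all convergence statements of \cite{GNR}, see
Theorem~\ref{ThmMain}. In addition, the exponent $p=2$ is included, the
gradients converge strongly, and the $L^2$-convergence is uniform in time.
\end{enumerate}

\section{The microscopic model}\label{SecMicro}

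Let $n\ge2$ and $H,T>0$, and let $\Sigma\subset\R^{n-1}$ be a bounded Lipschitz
domain. The parameter $\e$ tends to zero with $\e^{-1}\in\mathbb N$ and $2\e<H$.
We write $x=(\x,x_n)$ and set
\[
\Omega:=\Sigma\times(-H,H),\qquad
\Omega_\e^+:=\Sigma\times(\e,H),\qquad
\Omega_\e^-:=\Sigma\times(-H,-\e).
\]
For $\e=0$ the last two sets are denoted by $\Omega^\pm$. Let $Y:=(0,1)^{n-1}$.
The reference channel is a Lipschitz domain $\Zs\subset Y\times(-1,1)$. Its
openings $S_\ast^\pm:=\partial\Zs\cap\{y_n=\pm1\}$ are Lipschitz sets of positive
$(n-1)$-dimensional measure, and its wall
$N:=\partial\Zs\setminus(S_\ast^+\cup S_\ast^-)$ stays away from
$\partial Y\times[-1,1]$. With
$I_\e:=\{\bar k\in\mathbb Z^{n-1}:\e(Y+\bar k)\subset\Sigma\}$ we put
\[
\Sigma_\e:=\bigcup_{\bar k\in I_\e}\e(Y+\bar k),\qquad
\Ch:=\bigcup_{\bar k\in I_\e}\e\big(\Zs+(\bar k,0)\big).
\]
Note that $|\Sigma\setminus\Sigma_\e|\to0$. Replacing $\Zs$ by $N$ and
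$S_\ast^\pm$ defines $N_\e$ and $S_{\ast,\e}^\pm$. The microscopic domain
$\Omega_\e$ consists of $\Omega_\e^\pm$, $\Ch$ and $S_{\ast,\e}^\pm$.

Functions of $y$ are extended $Y$-periodically in $\bar y$. We denote the inner
product of $L^2(G)$ by $(\cdot,\cdot)_G$, and $C$ is a constant independent of $\e$.

\subsection{The microscopic equations}

The concentration $u_\e=(u_\e^+,u_\e^M,u_\e^-)$ satisfies, for $t\in(0,T)$,
\begin{equation}\label{Micro}
\begin{aligned}
\partial_tu_\e^\pm-D^\pm\Delta u_\e^\pm&=f^\pm(t,x,u_\e^\pm)
 &&\text{in }\Omega_\e^\pm,\\
\tfrac1\e\partial_tu_\e^M-\nabla\cdot\big(\e D^M(\tfrac x\e)\nabla u_\e^M\big)
 &=\tfrac1\e g(t,\tfrac x\e,u_\e^M)&&\text{in }\Ch,\\
-\e D^M(\tfrac x\e)\nabla u_\e^M\cdot\nu&=h(t,\tfrac x\e,u_\e^M)
 &&\text{on }N_\e,\\
\nabla u_\e^\pm\cdot\nu&=0&&\text{on }\partial\Omega_\e\setminus N_\e,\\
u_\e^\pm=u_\e^M,\quad D^\pm\partial_nu_\e^\pm
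 &=\e D^M(\tfrac x\e)\nabla u_\e^M\cdot e_n&&\text{on }S_{\ast,\e}^\pm,
\end{aligned}
\end{equation}
and $u_\e(0)=u_{\e,i}$. Here $\nu$ is the outer unit normal.

\subsubsection{Assumptions on the data}
\begin{enumerate}[label=(A\arabic*)]
\item We have $D^\pm>0$ and $D^M\in L^\infty(\Zs)^{n\times n}$, with
$D^M(y)\xi\cdot\xi\ge c_0|\xi|^2$ for some $c_0>0$, all $\xi\in\R^n$ and almost all $y$.
\item The rates $f^\pm$, $g$ and $h$ are continuous on
$[0,T]\times\overline{\Omega^\pm}\times\R$, $[0,T]\times\overline{\Zs}\times\R$ and
$[0,T]\times\overline N\times\R$, respectively. They are Lipschitz in the last
variable with a common constant $\ell$.
\item The initial value $u_{\e,i}$ equals $u_i^\pm(x)$ in $\Omega_\e^\pm$ and
$u_i^M(\x,\frac x\e)$ in $\Ch$, where $u_i^\pm\in L^2(\Omega^\pm)$ and
$u_i^M\in L^2(\Sigma,C^0(\overline{\Zs}))$.
\end{enumerate}
We suppress the arguments $t,x,y$ of the rates, and write $g_\e$, $h_\e$, $D_\e^M$
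when $y=\frac x\e$.

\subsection{Weak solutions}

We use the Hilbert spaces
\begin{align*}
\cL_\e&:=L^2(\Omega_\e^+)\times L^2(\Ch)\times L^2(\Omega_\e^-),\\
\cH_\e&:=\big\{v\in H^1(\Omega_\e^+)\times H^1(\Ch)\times H^1(\Omega_\e^-):
 v^\pm=v^M\text{ on }S_{\ast,\e}^\pm\big\},
\end{align*}
with the norms
\begin{align*}
\|v\|_{\cL_\e}^2&:=\sum_\pm\|v^\pm\|_{L^2(\Omega_\e^\pm)}^2
 +\frac1\e\|v^M\|_{L^2(\Ch)}^2,\\
\|v\|_{\cH_\e}^2&:=\|v\|_{\cL_\e}^2+\sum_\pm\|\nabla v^\pm\|_{L^2(\Omega_\e^\pm)}^2
 +\e\|\nabla v^M\|_{L^2(\Ch)}^2 .
\end{align*}
They form a Gelfand triple $\cH_\e\hookrightarrow\cL_\e\hookrightarrow\cH_\e'$.
Define $B_\e:[0,T]\times\cH_\e\to\cH_\e'$ by
\begin{equation}\label{Beps}
\begin{aligned}
\langle B_\e(t,v),\phi\rangle:={}&\sum_\pm\Big[(D^\pm\nabla v^\pm,\nabla\phi^\pm)_{\Omega_\e^\pm}
 -(f^\pm(v^\pm),\phi^\pm)_{\Omega_\e^\pm}\Big]\\
&+\e(D_\e^M\nabla v^M,\nabla\phi^M)_{\Ch}-\frac1\e(g_\e(v^M),\phi^M)_{\Ch}
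 +(h_\e(v^M),\phi^M)_{N_\e}.
\end{aligned}
\end{equation}

\begin{definition}\label{DefWeak}
A weak solution of \eqref{Micro} is a function
$u_\e\in L^2((0,T),\cH_\e)\cap H^1((0,T),\cH_\e')$ with $u_\e(0)=u_{\e,i}$ and
$\partial_tu_\e+B_\e(t,u_\e)=0$ in $\cH_\e'$ for almost every $t$.
\end{definition}

\subsection{Existence and a stability estimate}

Let $V\hookrightarrow L\hookrightarrow V'$ be a Gelfand triple of separable Hilbert
spaces, and let $W:=L^2((0,T),V)\cap H^1((0,T),V')$. We rely on two textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The space $W$ embeds continuously into $C^0([0,T],L)$, and
$\frac{d}{dt}\|v\|_L^2=2\langle\partial_tv,v\rangle$ for $v\in W$. The polynomials
in $t$ with coefficients in $V$ are dense in $W$ \cite[Proposition~23.23]{Zeidler}.
\item\label{F2} Let $B:[0,T]\times V\to V'$ be continuous and monotone in the second
variable, with $\|B(t,v)\|_{V'}\le C(1+\|v\|_V)$ and
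$\langle B(t,v),v\rangle\ge c\|v\|_V^2-C$ for some $c>0$. Then, for every $u_i\in L$,
there is $u\in W$ with
\begin{equation}\label{Abstract}
\partial_tu+B(t,u)=0,\qquad u(0)=u_i,
\end{equation}
see \cite[Theorem~30.A]{Zeidler}.
\end{enumerate}

\begin{lemma}\label{LemStab}
Let $B:[0,T]\times V\to V'$ be continuous, and Lipschitz in the second variable
uniformly in $t$. Suppose that, for some $\alpha>0$ and $\lambda\ge0$,
\[
\langle B(t,v)-B(t,w),v-w\rangle\ge\alpha\|v-w\|_V^2-\lambda\|v-w\|_L^2
\qquad\text{for all }t,v,w.
\]
Then \eqref{Abstract} has a unique solution $u\in W$ for every $u_i\in L$. There is
$C_0=C_0(\alpha,\lambda,T)$ such that, for all $v\in W$,
\begin{equation}\label{Stab}
\begin{aligned}
\|u-v\|_{C^0([0,T],L)}&+\|u-v\|_{L^2((0,T),V)}\\
&\le C_0\Big(\|u_i-v(0)\|_L+\|\partial_tv+B(\cdot,v)\|_{L^2((0,T),V')}\Big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
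The operator $\lambda v+e^{-\lambda t}B(t,e^{\lambda t}v)$ is Lipschitz and strongly
monotone in $v$, so \ref{F2} applies to it. Multiplying the resulting solution by
$e^{\lambda t}$ solves \eqref{Abstract}. Now let $z:=u-v$ and
$r:=\partial_tv+B(\cdot,v)$. Testing $\partial_tz+B(t,u)-B(t,v)=-r$ with $z$ gives
\[
\frac12\frac{d}{dt}\|z\|_L^2+\alpha\|z\|_V^2
\le\lambda\|z\|_L^2+\frac\alpha2\|z\|_V^2+\frac1{2\alpha}\|r\|_{V'}^2 .
\]
Gronwall's inequality yields \eqref{Stab}, which implies uniqueness.
\end{proof}

The hypotheses are verified for $B_\e$ in Lemma~\ref{LemOperator} below.

\section{Two-scale convergence and unfolding in the channels}\label{SecUnf}

For a function $\psi(t,\x,y)$ we write $\psi^\e(t,x):=\psi(t,\x,\frac x\e)$. The
following notion of convergence is the one used in \cite{GNR}.

\begin{definition}
Let $p\in[1,\infty)$ have dual exponent $p'$. A sequence $v_\e\in L^p((0,T)\times\Ch)$
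converges in the two-scale sense in $L^p$ to $v_0\in L^p((0,T)\times\Sigma\times\Zs)$ if
\[
\frac1\e\int_0^T\!\!\int_{\Ch}v_\e\psi^\e\,dx\,dt\to
\int_0^T\!\!\int_\Sigma\int_{\Zs}v_0\psi\,dy\,d\x\,dt
\]
for all $\psi\in L^{p'}((0,T)\times\Sigma,C^0(\overline{\Zs}))$. The convergence is
strong if also $\e^{-1/p}\|v_\e\|_{L^p}\to\|v_0\|_{L^p}$. For functions on $N_\e$ one
integrates over $N_\e$ and $N$, omits the powers of $\e$, and takes
$\psi\in L^{p'}((0,T),C^0(\overline\Sigma\times\overline N))$.
\end{definition}

For $v$ defined on $\Ch$ or on $N_\e$, the unfolded function is
\[
\Te v(\x,y):=
\begin{cases}
v\big(\e(\bar k,0)+\e y\big)&\text{if }\x\in\e(Y+\bar k),\ \bar k\in I_\e,\\
0&\text{if }\x\in\Sigma\setminus\Sigma_\e .
\end{cases}
\]
Time, if present, is a parameter. Unfolding commutes with products and traces, and a
change of variables in each channel gives
\begin{equation}\label{Unf}
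\frac1\e\int_{\Ch}v=\int_{\Sigma\times\Zs}\Te v,\qquad
\int_{N_\e}v=\int_{\Sigma\times N}\Te v,\qquad
\nabla_y\Te v=\e\Te\nabla v .
\end{equation}

\begin{lemma}\label{LemUnf}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item If $\psi\in L^2(\Sigma,C^0(\overline{\Zs}))$, then $\Te\psi^\e\to\psi$ in
$L^2(\Sigma\times\Zs)$.
\item If $\Te v_\e\to v_0$ in $L^2((0,T)\times\Sigma\times\Zs)$, then $v_\e\to v_0$
strongly in the two-scale sense in $L^p$ for all $p\in[1,2]$. The same holds on $N_\e$,
with $N$ in place of $\Zs$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\x\in\e(Y+\bar k)\subset\Sigma_\e$ we have
$\Te\psi^\e(\x,y)=\psi(\e\bar k+\e\bar y,y)$, and $|\e\bar k+\e\bar y-\x|\le C\e$.
So (i) holds for $\psi\in C^0(\overline\Sigma\times\overline{\Zs})$ by uniform
continuity. It extends by density, because \eqref{Unf} gives
$\|\Te\psi^\e\|_{L^2}^2\le2\|\psi\|_{L^2(\Sigma,C^0(\overline{\Zs}))}^2$.

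In (ii) we have $p'\ge2$. Hence every test function satisfies $\Te\psi^\e\to\psi$ in
$L^2$, by dominated convergence in $t$ together with (i) or, on $N$, uniform continuity.
Now apply \eqref{Unf} to $v_\e\psi^\e$ and to $|v_\e|^p$.
\end{proof}

The next estimate says that a function of bounded energy is almost constant on each
opening.

\begin{lemma}\label{LemOpening}
Every $v\in\cH_\e$ satisfies
\[
\int_{\Sigma_\e}\int_{S_\ast^\pm}\big|\Te v^M(\x,y)-v^\pm(\x,\pm\e)\big|^2\,d\sigma_y\,d\x
\le C\e\|\nabla v^\pm\|_{L^2(\Omega_\e^\pm)}^2 .
\]
\end{lemma}

\begin{proof}
By symmetry we treat the upper sign. Let $Q:=Y\times(1,2)$, and let $\omega\in H^1(Q)$
have mean value $m$. The trace and Poincar\'e inequalities give
\[
\int_Y\int_Y|\omega(\bar y,1)-\omega(\bar z,1)|^2\,d\bar y\,d\bar z
\le4\|\omega(\cdot,1)-m\|_{L^2(Y)}^2\le C\|\nabla\omega\|_{L^2(Q)}^2 .
\]
For $\bar k\in I_\e$ take $\omega(y):=v^+(\e(\bar k,0)+\e y)$. Since $v^M=v^+$ on
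$S_{\ast,\e}^+$, the integrand in the lemma equals
$|\omega(\bar y,1)-\omega(\bar z,1)|^2$ at $\x=\e(\bar k+\bar z)$. The cell
$\e(Y+\bar k)$ therefore contributes at most
\[
C\e^{n-1}\|\nabla\omega\|_{L^2(Q)}^2=C\e\|\nabla v^+\|_{L^2(\e(Q+(\bar k,0)))}^2 .
\]
These cubes are disjoint and lie in $\Omega_\e^+$, and we sum over $\bar k$.
\end{proof}

\section{Derivation of the macroscopic model}\label{SecMacro}

The macroscopic spaces, equipped with the product norms, are
\begin{align*}
\cL_0&:=L^2(\Omega^+)\times L^2(\Sigma\times\Zs)\times L^2(\Omega^-),\\
\cH_0&:=\big\{v\in H^1(\Omega^+)\times L^2(\Sigma,H^1(\Zs))\times H^1(\Omega^-):
 v^M=v^\pm|_\Sigma\text{ on }\Sigma\times S_\ast^\pm\big\}.
\end{align*}
The space $\cH_0$ is called $\cH$ in \cite{GNR}. It contains all triples of smooth,
compactly supported functions, so $\cH_0\hookrightarrow\cL_0\hookrightarrow\cH_0'$ is a
Gelfand triple. We define $B_0:[0,T]\times\cH_0\to\cH_0'$ by
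\begin{equation}\label{B0}
\begin{aligned}
\langle B_0(t,v),\phi\rangle:={}&\sum_\pm\Big[(D^\pm\nabla v^\pm,\nabla\phi^\pm)_{\Omega^\pm}
 -(f^\pm(v^\pm),\phi^\pm)_{\Omega^\pm}\Big]\\
&+(D^M\nabla_yv^M,\nabla_y\phi^M)_{\Sigma\times\Zs}-(g(v^M),\phi^M)_{\Sigma\times\Zs}
 +(h(v^M),\phi^M)_{\Sigma\times N}.
\end{aligned}
\end{equation}

\subsection{One operator for both models}

Joining the two bulk components, we identify $\cL_0$ with
$L^2(\Omega)\times L^2(\Sigma\times\Zs)$. Let
\[
X:=L^2(\Omega)\times L^2(\Sigma,H^1(\Zs))\times L^2(\Omega)^n,\qquad
\pi:X\to\cL_0,\quad\pi(u,w,q):=(u,w).
\]
For $\e\ge0$, let $\chi_\e v$ and $\chi_\e\nabla v$ be the functions on $\Omega$ which
equal $v^\pm$ and $\nabla v^\pm$ in $\Omega_\e^\pm$ and vanish elsewhere. With
$\mathcal T_0$ the identity, we set
\[
E_\e v:=(\chi_\e v,\Te v^M),\qquad J_\e v:=(\chi_\e v,\Te v^M,\chi_\e\nabla v).
\]
By \eqref{Unf}, the maps $E_\e:\cL_\e\to\cL_0$ and $J_\e:\cH_\e\to X$ are linear
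isometries, and $\pi J_\e=E_\e$. In particular, $J_\e\cH_\e$ is a closed subspace of $X$.

Write $D:=D^\pm$ and $f:=f^\pm$ in $\Omega^\pm$. For $U=(u,w,q)$ and
$\Phi=(\varphi,\psi,\xi)$ in $X$, we define $A(t,U)\in X$ by
\begin{align*}
(A(t,U),\Phi)_X:={}&(Dq,\xi)_\Omega-(f(u),\varphi)_\Omega\\
&+(D^M\nabla_yw,\nabla_y\psi)_{\Sigma\times\Zs}-(g(w),\psi)_{\Sigma\times\Zs}
 +(h(w),\psi)_{\Sigma\times N}.
\end{align*}

\begin{lemma}\label{LemOperator}
The map $A:[0,T]\times X\to X$ is continuous, and Lipschitz in the second variable
uniformly in $t$. For all $\e\ge0$ and $v,\phi\in\cH_\e$,
\begin{equation}\label{Galerkin}
\langle B_\e(t,v),\phi\rangle=(A(t,J_\e v),J_\e\phi)_X .
\end{equation}
The operators $B_\e$, $\e\ge0$, satisfy the hypotheses of Lemma~\ref{LemStab} with
$\alpha$ and $\lambda$ independent of $\e$.
\end{lemma}

\begin{proof}
The Lipschitz bound follows from (A1), (A2) and the trace theorem on $\Zs$. Continuity
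in $t$ follows by dominated convergence, since the rates grow at most linearly.

For $\e=0$, identity \eqref{Galerkin} is \eqref{B0}. For $\e>0$ it is \eqref{Beps}
rewritten by means of \eqref{Unf}. The sets
$\Omega\setminus(\Omega_\e^+\cup\Omega_\e^-)$ and $\Sigma\setminus\Sigma_\e$ contribute
nothing, because $J_\e\phi$ vanishes there.

Let $\alpha:=\frac12\min\{D^+,D^-,c_0\}$. The trace inequality on the fixed Lipschitz
domain $\Zs$ provides $C_1$ such that
\[
\ell\|b\|_{L^2(N)}^2\le\alpha\|\nabla b\|_{L^2(\Zs)}^2+C_1\|b\|_{L^2(\Zs)}^2
\qquad\text{for all }b\in H^1(\Zs).
\]
Hence, if $U_1-U_2=U=(u,w,q)$,
\begin{align*}
(A(t,U_1)-A(t,U_2),U)_X
&\ge2\alpha\big(\|q\|_{L^2}^2+\|\nabla_yw\|_{L^2}^2\big)
 -\ell\|\pi U\|_{\cL_0}^2-\ell\|w\|_{L^2(\Sigma\times N)}^2\\
&\ge\alpha\|U\|_X^2-(\alpha+\ell+C_1)\|\pi U\|_{\cL_0}^2 .
\end{align*}
As $J_\e$ and $\pi J_\e=E_\e$ are isometries, \eqref{Galerkin} transfers these
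properties to $B_\e$.
\end{proof}

In particular, \eqref{Micro} has a unique weak solution.

\subsection{Convergence of the solution spaces}

For $\e\ge0$, let $P_\e$ be the orthogonal projection of $X$ onto $J_\e\cH_\e$. To
handle the bulk traces we use the identity
\begin{equation}\label{Trace}
(H-\e)\,v^\pm(\x,\pm\e)
=\int_0^H\big[\chi_\e v\mp(H-s)\chi_\e\partial_nv\big](\x,\pm s)\,ds .
\end{equation}
It holds for $v^\pm\in H^1(\Omega_\e^\pm)$ and $\e\ge0$, by integrating
$-\partial_s[(H-s)v^\pm(\x,\pm s)]$ over $(\e,H)$. Its right-hand side is a fixed bounded
linear operator applied to $(\chi_\e v,\chi_\e\nabla v)$. Thus weak or strong
$L^2$-convergence of such pairs implies the same kind of convergence of the traces in
$L^2(\Sigma)$.

\begin{proposition}\label{PropProj}
For every $U\in X$ we have $P_\e U\to P_0U$ in $X$ as $\e\to0$.
\end{proposition}

\begin{proof}
It suffices to consider $U\in J_0\cH_0$ and $U\perp J_0\cH_0$ separately.

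\emph{Step 1: $U=J_0\phi$ with $\phi\in\cH_0$.} Let
$K:=\{b\in H^1(\Zs):b=0\text{ on }S_\ast^+\cup S_\ast^-\}$ and
$\rho^\pm(y):=\frac12(1\pm y_n)$. (This linear interpolation between the openings also
appears in the proof of \cite[Proposition~4]{GNR}.) The formula
\[
\phi^M(\x,y)=\sum_\pm\phi^\pm(\x,0)\rho^\pm(y)+\phi^K(\x,y)
\]
defines an isomorphism $(\phi^+,\phi^K,\phi^-)\mapsto\phi$ from
$H^1(\Omega^+)\times L^2(\Sigma,K)\times H^1(\Omega^-)$ onto $\cH_0$. Since
$\|P_\e\|\le1$, we may approximate in each factor. So we assume that $\phi^\pm$ are
restrictions of smooth functions on $\R^n$, and that $\phi^K=\sum_ja_j(\x)b_j(y)$ is a
finite sum with $a_j\in C_0^\infty(\Sigma)$ and $b_j\in K$. Define
\[
\phi_\e^\pm:=\phi^\pm|_{\Omega_\e^\pm},\qquad
\phi_\e^M(x):=\sum_\pm\phi^\pm(\x,\pm\e)\rho^\pm(\tfrac x\e)+\sum_ja_j(\x)b_j(\tfrac x\e).
\]
The traces agree on $S_{\ast,\e}^\pm$, so $\phi_\e\in\cH_\e$. The bulk components of
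$J_\e\phi_\e$ clearly converge to those of $U$. Each summand $a(\x)b(y)$ of $\phi^M$
corresponds to a summand of $\Te\phi_\e^M$ of the form $\tilde a_\e(\x,y)b(y)$. Here
$\tilde a_\e=0$ for $\x\notin\Sigma_\e$, and by smoothness
\[
|\tilde a_\e(\x,y)-a(\x)|+|\nabla_y\tilde a_\e(\x,y)|\le C\e
\qquad\text{on }\Sigma_\e\times\Zs .
\]
Hence $\Te\phi_\e^M\to\phi^M$ in $L^2(\Sigma,H^1(\Zs))$, and
$\|P_\e U-U\|_X\le\|J_\e\phi_\e-U\|_X\to0$.

\emph{Step 2: $U\perp J_0\cH_0$.} Write $P_\e U=J_\e v_\e$, so that
$\|v_\e\|_{\cH_\e}\le\|U\|_X$. Every subsequence of $J_\e v_\e$ has a further
subsequence with a weak limit $\tilde U=(u,w,q)$. We claim that $\tilde U\in J_0\cH_0$.

A compact subset of $\Omega^\pm$ lies in $\Omega_\e^\pm$ for small $\e$. Therefore
$q=\nabla u$ in $\Omega^\pm$, and $u^\pm:=u|_{\Omega^\pm}\in H^1(\Omega^\pm)$. By
\eqref{Trace}, $v_\e^\pm(\cdot,\pm\e)\rightharpoonup u^\pm|_\Sigma$ in $L^2(\Sigma)$. By
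the trace theorem on $\Zs$, $\Te v_\e^M\rightharpoonup w$ in
$L^2(\Sigma\times S_\ast^\pm)$. Since $|\Sigma\setminus\Sigma_\e|\to0$,
Lemma~\ref{LemOpening} shows that the two limits agree on $\Sigma\times S_\ast^\pm$.
This proves the claim. Along the subsequence we get
\[
\|P_\e U\|_X^2=(P_\e U,U)_X\to(\tilde U,U)_X=0,
\]
and so the whole sequence $P_\e U$ tends to $0=P_0U$.
\end{proof}

\subsection{The macroscopic model}

The limit problem consists of the bulk equations
\begin{subequations}\label{Macro}
\begin{equation}
\begin{aligned}
\partial_tu_0^\pm-D^\pm\Delta u_0^\pm&=f^\pm(u_0^\pm)&&\text{in }(0,T)\times\Omega^\pm,\\
\nabla u_0^\pm\cdot\nu&=0&&\text{on }(0,T)\times(\partial\Omega^\pm\setminus\Sigma),
\end{aligned}
\end{equation}
the cell problems
\begin{equation}
\begin{aligned}
\partial_tu_0^M-\nabla_y\cdot(D^M\nabla_yu_0^M)&=g(u_0^M)&&\text{in }(0,T)\times\Sigma\times\Zs,\\
-D^M\nabla_yu_0^M\cdot\nu&=h(u_0^M)&&\text{on }(0,T)\times\Sigma\times N,
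\end{aligned}
\end{equation}
and the interface conditions
\begin{equation}\label{Interface}
\begin{aligned}
u_0^M&=u_0^\pm|_\Sigma&&\text{on }(0,T)\times\Sigma\times S_\ast^\pm,\\
D^\pm\partial_nu_0^\pm&=\int_{S_\ast^\pm}D^M\nabla_yu_0^M\cdot e_n\,d\sigma_y
 &&\text{on }(0,T)\times\Sigma,
\end{aligned}
\end{equation}
\end{subequations}
with initial value $u_{0,i}:=(u_i^+,u_i^M,u_i^-)$. As in \cite[Theorem~3]{GNR}, it is
understood weakly, namely as in Definition~\ref{DefWeak} with $\e=0$:
\begin{equation}\label{MacroWeak}
\begin{gathered}
u_0\in W_0:=L^2((0,T),\cH_0)\cap H^1((0,T),\cH_0'),\\
\partial_tu_0+B_0(t,u_0)=0\ \text{ in }\cH_0'\text{ for almost every }t,\qquad
u_0(0)=u_{0,i}.
\end{gathered}
\end{equation}

\begin{theorem}\label{ThmMain}
Assume (A1)--(A3). Then \eqref{Macro} has a unique weak solution $u_0$, and the whole
sequence of weak solutions of \eqref{Micro} satisfies
\begin{align*}
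\chi_\e u_\e&\to u_0^\pm&&\text{in }C^0([0,T],L^2(\Omega^\pm)),\\
\chi_\e\nabla u_\e&\to\nabla u_0^\pm&&\text{in }L^2((0,T)\times\Omega^\pm)^n,\\
\Te u_\e^M&\to u_0^M&&\text{in }C^0([0,T],L^2(\Sigma\times\Zs))
 \cap L^2((0,T)\times\Sigma,H^1(\Zs)).
\end{align*}
Moreover, $u_\e^\pm(\cdot,\cdot,\pm\e)\to u_0^\pm|_\Sigma$ in $L^2((0,T)\times\Sigma)$, and
\[
u_\e^M\to u_0^M,\qquad\e\nabla u_\e^M\to\nabla_yu_0^M,\qquad
u_\e^M|_{N_\e}\to u_0^M|_N
\]
strongly in the two-scale sense in $L^p$ for every $p\in[1,2]$.
\end{theorem}

\begin{proof}
Lemmas~\ref{LemStab} and~\ref{LemOperator} give existence and uniqueness of $u_0$. The
first three convergences say that $\|J_\e u_\e-J_0u_0\|_\ast\to0$, where
\[
\|U\|_\ast:=\|\pi U\|_{C^0([0,T],\cL_0)}+\|U\|_{L^2((0,T),X)} .
\]

Fix a polynomial $v_0$ in $t$ with coefficients in $\cH_0$. Define the polynomial $v_\e$
with coefficients in $\cH_\e$ by $J_\e v_\e:=P_\e J_0v_0$. Applying
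Proposition~\ref{PropProj} to the finitely many coefficients gives
\begin{equation}\label{Poly}
J_\e v_\e\to J_0v_0\qquad\text{in }C^1([0,T],X).
\end{equation}
For $\e\ge0$ put $r_\e:=\partial_tv_\e+B_\e(\cdot,v_\e)$ and
\[
R_\e:=\|u_{\e,i}-v_\e(0)\|_{\cL_\e}+\|r_\e\|_{L^2((0,T),\cH_\e')} .
\]
By Lemmas~\ref{LemStab} and~\ref{LemOperator} we have
$\|J_\e(u_\e-v_\e)\|_\ast\le C_0R_\e$ for all $\e\ge0$, with one constant $C_0$.

We show that $R_\e\to R_0$. By (A3) and Lemma~\ref{LemUnf}(i),
$E_\e u_{\e,i}\to u_{0,i}$ in $\cL_0$. Together with \eqref{Poly} this yields
\[
\|u_{\e,i}-v_\e(0)\|_{\cL_\e}=\|E_\e u_{\e,i}-\pi J_\e v_\e(0)\|_{\cL_0}
\to\|u_{0,i}-v_0(0)\|_{\cL_0}.
\]
Next, let $\pi^\ast:\cL_0\to X$ be the adjoint of $\pi$. By \eqref{Galerkin}, for all
$\phi\in\cH_\e$,
\[
\langle r_\e,\phi\rangle=(F_\e,J_\e\phi)_X,\qquad
F_\e:=\pi^\ast\pi\,\partial_tJ_\e v_\e+A(\cdot,J_\e v_\e).
\]
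Taking the supremum over $\|\phi\|_{\cH_\e}\le1$ gives
$\|r_\e(t)\|_{\cH_\e'}=\|P_\e F_\e(t)\|_X$. Since $A$ is Lipschitz, \eqref{Poly} implies
$F_\e\to F_0$ in $C^0([0,T],X)$. Hence $P_\e F_\e(t)\to P_0F_0(t)$ for every $t$, by
Proposition~\ref{PropProj}, with a bound uniform in $t$ and $\e$. Dominated convergence
now gives $R_\e\to R_0$.

From the triangle inequality
\[
\|J_\e u_\e-J_0u_0\|_\ast\le C_0R_\e+\|J_\e v_\e-J_0v_0\|_\ast+C_0R_0
\]
and \eqref{Poly}, we conclude that
\[
\limsup_{\e\to0}\|J_\e u_\e-J_0u_0\|_\ast\le2C_0R_0 .
\]
The left-hand side does not depend on $v_0$. By \eqref{MacroWeak} we have
$r_0=\partial_t(v_0-u_0)+B_0(\cdot,v_0)-B_0(\cdot,u_0)$ and $u_{0,i}=u_0(0)$. So
$R_0\le C\|v_0-u_0\|_{W_0}$, with $C$ independent of $v_0$. By \ref{F1} this can be made
arbitrarily small, and the first three convergences follow.

The bulk traces converge by \eqref{Trace}. The convergence of $\Te u_\e^M$ in
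$L^2((0,T)\times\Sigma,H^1(\Zs))$ implies $L^2$-convergence of $\Te u_\e^M$, of
$\Te(\e\nabla u_\e^M)=\nabla_y\Te u_\e^M$, and of the trace of $\Te u_\e^M$ on $N$. The
two-scale statements thus follow from Lemma~\ref{LemUnf}(ii).
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{ThmMain} contains Proposition~3 and Theorems~2 and~3 of \cite{GNR}.
The condition on $S_\ast^\pm$ in Theorem~2 there is part of the statement
$u_0(t)\in\cH_0$. The general compactness result \cite[Theorem~1]{GNR}, which concerns
sequences that need not solve an equation, is neither used nor reproved.
\item The flux condition in \eqref{Interface} is the one obtained from \eqref{MacroWeak}
by integration by parts. In terms of the outer normals $\nu^\pm$ of $\Omega^\pm$ and
$\nu^M$ of $\Zs$, it reads
$D^\pm\nabla u_0^\pm\cdot\nu^\pm=-\int_{S_\ast^\pm}D^M\nabla_yu_0^M\cdot\nu^M\,d\sigma_y$.
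The minus sign is absent from the strong form displayed in the arXiv version of
\cite{GNR}. The weak formulations are identical.
\item The equations enter the proof only through Lemma~\ref{LemOperator}, where no sign
condition on the rates is used. The argument therefore applies unchanged to systems
coupled through globally Lipschitz rates.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADH} T.~Arbogast, J.~Douglas, Jr., and U.~Hornung.
Derivation of the double porosity model of single phase flow via homogenization theory.
\emph{SIAM J. Math. Anal.}, 21:823--836, 1990.

\bibitem{BGN} A.~Bhattacharya, M.~Gahn, and M.~Neuss-Radu.
Effective transmission conditions for reaction-diffusion processes in domains separated
by thin channels. \emph{Appl. Anal.}, 2020. doi:10.1080/00036811.2020.1789599.

\bibitem{CDG} D.~Cioranescu, A.~Damlamian, and G.~Griso.
The periodic unfolding method in homogenization.
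\emph{SIAM J. Math. Anal.}, 40:1585--1620, 2008.

\bibitem{DEP} G.~Dal~Maso, F.~Ebobisse, and M.~Ponsiglione.
A stability result for nonlinear Neumann problems under boundary variations.
\emph{J. Math. Pures Appl.}, 82:503--532, 2003.

\bibitem{GNR} M.~Gahn and M.~Neuss-Radu.
Singular limit for reactive diffusive transport through an array of thin channels in case
of critical diffusivity. \emph{Multiscale Model. Simul.}, 19:1573--1600, 2021.
Statements are numbered as in arXiv:2003.13310.

\bibitem{GNR24} M.~Gahn and M.~Neuss-Radu.
Effective interface laws for fluid flow and solute transport through thin reactive porous
layers. arXiv:2409.16000, 2024.

\bibitem{GNK} M.~Gahn, M.~Neuss-Radu, and P.~Knabner.
Effective interface conditions for processes through thin heterogeneous layers with
nonlinear transmission at the microscopic bulk-layer interface.
\emph{Netw. Heterog. Media}, 13:609--640, 2018.

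\bibitem{GNP} M.~Gahn, M.~Neuss-Radu, and I.~S.~Pop.
Homogenization of a reaction-diffusion-advection problem in an evolving micro-domain and
including nonlinear boundary conditions.
\emph{J. Differential Equations}, 289:95--127, 2021.

\bibitem{HJM} U.~Hornung, W.~J\"ager, and A.~Mikeli\'c.
Reactive transport through an array of cells with semi-permeable membranes.
\emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 28:59--94, 1994.

\bibitem{MRT} A.~Mielke, S.~Reichelt, and M.~Thomas.
Two-scale homogenization of nonlinear reaction-diffusion systems with slow diffusion.
\emph{Netw. Heterog. Media}, 9:353--382, 2014.

\bibitem{Mosco} U.~Mosco.
Convergence of convex sets and of solutions of variational inequalities.
\emph{Adv. Math.}, 3:510--585, 1969.

\bibitem{NJ} M.~Neuss-Radu and W.~J\"ager.
Effective transmission conditions for reaction-diffusion processes in domains separated
by an interface. \emph{SIAM J. Math. Anal.}, 39:687--720, 2007.

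\bibitem{SaN} P.~Sa~Ngiamsunthorn.
An abstract approach to domain perturbation for parabolic equations and parabolic
variational inequalities. arXiv:1109.3257, 2011.

\bibitem{Zeidler} E.~Zeidler.
\emph{Nonlinear Functional Analysis and its Applications}, volumes II/A and II/B.
Springer, New York, 1990.

\end{thebibliography}

\end{document}
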